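\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{The}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Examp}[equation]{Example}

\newcommand{\M}{\mathscr{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\rdim}{r.dim}

\begin{document}
\title{Highest roots and hereditary K\"othe rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right K\"othe rings are the rings whose right modules all decompose into cyclic modules. Fazelpour and Nasr-Isfahani classified the basic hereditary ones by their Coxeter valued quivers. We give a short proof of this classification, and correct one entry of its list. The proof rests on one inequality for the Coxeter functor, which shows that in the Dynkin case only the coefficients of the highest root at the sources matter. The classification for rings with radical square zero follows.
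\end{abstract}

\maketitle

\section{Introduction}

A ring is \emph{right K\"othe} when each of its right modules is a direct sum of cyclic modules. Artinian principal ideal rings are examples \cite{K}, and there are no other commutative ones \cite{CK}. K\"othe's problem asks for a description of the noncommutative ones. For basic finite-dimensional algebras, the two-sided problem was settled by Kawada; see \cite{Ri}. General criteria in terms of the tops of indecomposable modules are given in \cite{FN1} and \cite{ABK}. To turn such a criterion into a list of rings, one has to control the tops of all indecomposable modules.

Let $\Lambda$ be a \emph{basic} ring, so that $\Lambda/J=F_1\times\cdots\times F_n$ with division rings $F_i$, where $J$ is the Jacobson radical. The \emph{species} $\M_\Lambda$ consists of the $F_i$ and the bimodules ${}_iM_j=F_i(J/J^2)F_j$. Its \emph{Coxeter valued quiver} has an arrow $i\to j$ whenever ${}_iM_j\neq0$. This arrow is labelled by the number $m\geq3$ of isomorphism classes of finitely generated indecomposable right modules over
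$\left(\begin{smallmatrix}F_i&{}_iM_j\\0&F_j\end{smallmatrix}\right)$,
and the label $3$ is not written. Dowbor, Ringel and Simson \cite{DRS} showed that the representation-finite hereditary artinian rings are those with the diagram of a finite Coxeter group.

Starting from that theorem, Fazelpour and Nasr-Isfahani \cite[Theorem 5.7]{FN2} listed the basic hereditary right K\"othe rings. Their proof, the only one we know of, treats the diagrams one at a time. It inspects lists of positive roots, and in types $\mathbb E_6$ and $\mathbb E_7$ it also decomposes representations along the arms of the quiver.

The aim of this paper is to replace that analysis by a single inequality. Write $\mu_j(X)$ for the multiplicity of the $j$-th simple module in the top of $X$, and $C^-$ for the Coxeter functor. Directly from the definition of $C^-$ we obtain
\[
\mu_i(C^-X)\geq\mu_j(X)\qquad\text{for every arrow } i\to j .
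\]
So a multiplicity can be moved against the arrows until it reaches a source, where it is just a coordinate of the dimension vector. For a Dynkin diagram with labels at most $4$, it follows that \emph{the ring is right K\"othe if and only if the highest root has coefficient $1$ at every source}. Highest roots already serve as obstructions in \cite{FN2}; the new point is a uniform proof that there is no other obstruction. Two short computations remain, for rank two and for $\mathbb H_3$. These are condensed versions of the corresponding arguments in \cite{FN2}. No result of \cite{FN2} is assumed.

One correction to the statement is necessary. Item (3) of \cite[Theorem 5.7]{FN2} allows a family of orientations of $\mathbb B_n$, indexed by $1\leq t\leq n-1$. Only $t=1$ gives a right K\"othe ring, and Example \ref{ex} is a counterexample of dimension $7$ over $\mathbb R$. Apart from this change, Theorem \ref{main} is that theorem, under the same hypotheses.

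Section 2 states the background results that we use. Section 3 recalls reflection functors and proves the inequality, and Section 4 deduces the highest root criterion. In Section 5 we complete the classification, and in Section 6 we apply it to rings with radical square zero.

\subsection{Notation}
Modules are unital right modules. For an $F$-$G$-bimodule $M$ over division rings, put $\rdim M=\dim M_G$, $M^L=\Hom_F(M,F)$ and $M^R=\Hom_G(M,G)$. For $t\geq0$, the bimodules $M^{(t)}$ and $M^{(-t)}$ arise from $M$ by applying $L$, respectively $R$, $t$ times. We write $d_t=\rdim M^{(t)}$ and $\mathbf d_m(M)=(d_0,\ldots,d_{m-1})$. The standard basis of $\mathbb Z^n$ is $e_1,\ldots,e_n$.

Vertices are numbered as in \cite{FN2}. The diagram $\mathbb B_n$ is the path $1,\ldots,n$ with label $4$ on the last edge, and $\mathbb H_3$ is the path $1,2,3$ with label $5$ on the last edge. In $\mathbb D_n$, the vertex $n$ is joined to the vertex $n-2$ of the path $1,\ldots,n-1$. In $\mathbb E_8$, the vertex $6$ is joined to the vertex $3$ of the path $1,2,3,4,5,7,8$. Deleting $8$ gives $\mathbb E_7$, and then deleting $7$ gives $\mathbb E_6$.

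\section{Preliminaries}

A right artinian ring is \emph{representation-finite} if it has finitely many isomorphism classes of finitely generated indecomposable modules. We use three classical facts; see \cite[Theorem 4.4]{Ch} and \cite[53.6 and 54.3]{Wi}. A ring whose modules are all direct sums of finitely generated modules is right artinian. A right artinian ring whose finitely generated indecomposable modules have bounded length is representation-finite. A representation-finite ring is artinian on both sides, and its modules are direct sums of finitely generated indecomposable ones. They give the following criterion, which is \cite[Corollary 3.3]{FN1}.

\begin{Lem}\label{top}
A basic ring $\Lambda$ is right K\"othe if and only if it is artinian and each finitely generated indecomposable module has multiplicity-free top. Such a ring is representation-finite.
\end{Lem}

\begin{proof}
Either condition makes $\Lambda$ right artinian. By Nakayama's lemma, a finitely generated module is cyclic exactly when its top is a quotient of $\Lambda/J$, that is, multiplicity-free. So under either condition the finitely generated indecomposable modules are cyclic, and hence of bounded length. Thus $\Lambda$ is representation-finite, and the third fact gives both conditions.
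\end{proof}

A \emph{representation} $X$ of a species consists of finite-dimensional right $F_i$-spaces $X_i$ and $F_j$-linear maps $\varphi_{ij}\colon X_i\otimes_{F_i}{}_iM_j\to X_j$. Its dimension vector is $(\dim X_i)_i$. The simple representation with dimension vector $e_k$ is denoted by $E_k$.

\begin{The}[{\cite[Theorem 2]{DRS}, \cite{DS1}}]\label{drs}
A basic hereditary artinian ring $\Lambda$ is representation-finite if and only if every component of its Coxeter valued quiver is an orientation of one of the Coxeter diagrams
\[
\mathbb A_n,\ \mathbb B_n,\ \mathbb D_n,\ \mathbb E_6,\ \mathbb E_7,\ \mathbb E_8,\ \mathbb F_4,\ \mathbb G_2,\ \mathbb H_3,\ \mathbb H_4,\ \mathbb I_2(p)\quad(p=5\text{ or }7\leq p<\infty).
\]
In that case $\Lambda$ is the tensor ring of $\M_\Lambda$, and the category of finitely generated $\Lambda$-modules is equivalent to the category of representations of $\M_\Lambda$.
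\end{The}

From now on, a species is assumed to have finite-dimensional bimodules and a diagram whose components are in this list. The radical of its tensor ring is generated by the bimodules. Hence $(\rad X)_j=\sum_{i\to j}\operatorname{Im}\varphi_{ij}$, and the multiplicity of $E_j$ in $\Top X=X/\rad X$ is $\mu_j(X)=\dim X_j/(\rad X)_j$. In particular,
\begin{equation}\label{source}
\mu_s(X)=\dim X_s\qquad\text{if $s$ is a source.}
\end{equation}
We call a species \emph{K\"othe} if $\mu_j(X)\leq1$ for all vertices $j$ and all indecomposable $X$. This property passes to full subspecies, since representations can be extended by zero.

We also need the description of the indecomposables for a single arrow.

\begin{Pro}[{\cite[Proposition 1]{DRS}; see also \cite[Section 1]{Si}}]\label{two}
Let $M$ be the bimodule of a species $1\xrightarrow{m}2$. Then every $M^{(t)}$ is finite-dimensional on both sides and again has label $m$, and $d_{t+m}=d_t$ for all $t\in\mathbb Z$. Define
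\[
p_0=(0,1),\qquad p_1=(1,d_0),\qquad p_{t+1}=d_tp_t-p_{t-1}.
\]
Then $p_0,\ldots,p_{m-1}$ are the dimension vectors of the $m$ indecomposable representations, $p_{m-1}=(1,0)$, and $p_m=(0,-1)$.
\end{Pro}

Here $p_2=(d_1,d_0d_1-1)$. This vector equals $(1,0)$ if $m=3$, and it equals $d_3p_3-p_4=(d_3,1)$ if $m=4$. Applying this to each $M^{(t)}$, we get
\begin{equation}\label{small}
d_td_{t+1}=m-2\quad\text{and hence}\quad d_{t+2}=d_t\qquad(m\leq4,\ t\in\mathbb Z).
\end{equation}

\section{Reflection functors and tops of representations}

We recall the reflection functors of \cite{BGP}, in the form for species given in \cite{DR,DRS,DS1}. To \emph{reflect} a species at a source $k$, reverse the arrows at $k$ and replace each of their bimodules $M$ by $M^R$. The inverse operation, reflection at a sink, uses $M^L$. Let $k$ be a source. The structure maps of a representation $X$ give a map
\begin{equation}\label{adj}
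X_k\longrightarrow\bigoplus_{k\to j}\Hom_{F_j}({}_kM_j,X_j)=\bigoplus_{k\to j}X_j\otimes_{F_j}({}_kM_j)^R,
\qquad x\longmapsto\bigl(\varphi_{kj}(x\otimes-)\bigr)_j .
\end{equation}
The representation $S_k^-X$ of the reflected species has the cokernel of \eqref{adj} at $k$. Its maps on the new arrows $j\to k$ are the components of the projection onto this cokernel. All other spaces and maps are those of $X$.

The functor $S_k^-$ kills $E_k$. It induces a bijection between the isomorphism classes of indecomposables other than $E_k$ of the two species. On dimension vectors, both this bijection and its inverse are given by the involution $s_k$ that changes only the $k$-th coordinate:
\begin{equation}\label{refl}
(s_kx)_k=-x_k+\sum_{j\text{ adjacent to }k}a_{jk}x_j .
\end{equation}
Here $a_{jk}$ is the right dimension of the bimodule on $j\to k$, taken in the species in which $k$ is a sink. Since $s_ke_k=-e_k$, the exception $E_k$ is never met as long as the vectors stay non-negative. This gives the following test.

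\begin{itemize}
\item[(T)] If successive reflections at sinks or sources carry a vector to some $e_l$, and all vectors in the sequence are non-negative, then each of them is the dimension vector of an indecomposable representation of the corresponding species.
\end{itemize}

Now order the vertices so that $i$ precedes $j$ whenever $i\to j$, and reflect once at each vertex in this order. Each vertex is a source when its turn comes. The composite of the functors $S_k^-$ is the \emph{Coxeter functor} $C^-$. It takes values in the representations of the species with the same quiver and with bimodules $({}_iM_j)^{RR}$. It sends an indecomposable to an indecomposable or to zero.

The next lemma is the key to the proof.

\begin{Lem}\label{key}
For every representation $X$ and every arrow $i\to j$, we have $\mu_i(C^-X)\geq\mu_j(X)$.
\end{Lem}

\begin{proof}
Put $Y=C^-X$. When $i$ is reflected, its predecessors have already been reflected and its successors have not. So $Y_i$ is the cokernel of a map $X_i\to U\oplus V$, where
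\[
U=\bigoplus_{h\to i}Y_h\otimes_{F_h}({}_hM_i)^{RR},\qquad
V=\bigoplus_{i\to l}\Hom_{F_l}({}_iM_l,X_l),
\]
and the component $X_i\to V$ is $x\mapsto(\varphi_{il}(x\otimes-))_l$. The later reflections do not affect the arrows $h\to i$. Therefore $(\rad Y)_i$ is the image of $U$, and
\[
(\Top Y)_i=\operatorname{Coker}(X_i\to V).
\]
Every map $\varphi_{ij}(x\otimes-)$ has its image in $(\rad X)_j$. Hence this cokernel maps onto
\[
\Hom_{F_j}\bigl({}_iM_j,(\Top X)_j\bigr),
\]
which is a direct sum of $\mu_j(X)$ copies of the non-zero $F_i$-space $({}_iM_j)^R$.
\end{proof}

For path algebras over a field, the lemma can also be read off from the Auslander--Reiten formula $\Hom(\tau^-X,E_i)\cong D\operatorname{Ext}^1(E_i,X)$ and the right exactness of $\operatorname{Ext}^1$. The proof above needs no base field.

\section{Right K\"othe rings and the highest root}

In this section $\M$ is a connected species with all labels at most $4$. Its diagram is thus $\mathbb A_n$, $\mathbb B_n$, $\mathbb D_n$, $\mathbb E_6$, $\mathbb E_7$, $\mathbb E_8$ or $\mathbb F_4$. By \eqref{small}, the numbers $a_{jk}$ are the same for all species obtained from $\M$ by reflections, and $a_{jk}a_{kj}=m-2$ on an edge with label $m$. So the maps \eqref{refl} are the simple reflections of one irreducible root system with simple roots $e_k$. For the diagram $\mathbb B_n$, this root system is $B_n$ if $a_{n-1,n}=2$, and $C_n$ if $a_{n,n-1}=2$.

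The dimension vectors of the indecomposables are exactly the positive roots \cite{DR,DRS}. We recall the argument of \cite{BGP}, since it applies unchanged over division rings. Reflect repeatedly in the order that defines $C^-$. The Coxeter element $c$ has finite order $h$ and fixes no non-zero vector, so $x+cx+\cdots+c^{h-1}x=0$ for all $x$. Thus no non-zero vector stays non-negative forever. A positive root remains a positive root until it equals $e_k$, with $k$ the next vertex to be reflected, and the same holds for dimension vectors of indecomposables. So a vector of either kind reaches some $e_k$ through non-negative vectors. It is then a positive root and, by (T), the dimension vector of an indecomposable.

Let $\theta$ be the highest root, so that $x\leq\theta$ coordinatewise for every root $x$ \cite[Ch.~VI, \S1.8]{Bo}.

\begin{Pro}\label{dynkin}
The maximum of $\mu_j(X)$, over all vertices $j$ and all indecomposable representations $X$ of $\M$, equals the maximum of $\theta_s$ over all sources $s$. In particular, $\M$ is K\"othe if and only if $\theta_s=1$ for every source $s$.
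\end{Pro}

\begin{proof}
By \eqref{source}, an indecomposable with dimension vector $\theta$ has $\mu_s=\theta_s$ at each source $s$.

Conversely, let $X$ be indecomposable with $\mu_j(X)>0$. Choose a path from a source $s$ to $j$, of length $r\geq0$, and put $Y=(C^-)^rX$. Applying Lemma \ref{key} $r$ times gives $\mu_s(Y)\geq\mu_j(X)$. So $Y$ is non-zero, and it is an indecomposable representation of a species with the same root system. Hence $\mu_j(X)\leq\dim Y_s\leq\theta_s$.
\end{proof}

The highest roots \cite[Plates I--VIII]{Bo}, in our numbering, are as follows.

\begin{center}
\textbf{Table A.} Highest roots\par\nopagebreak\smallskip
\begin{tabular}{c|c|c}
root system & $\theta$ & vertices $s$ with $\theta_s=1$\\ \hline
$A_n$ & $(1,\ldots,1)$ & all\\
$B_n$ & $(1,2,\ldots,2)$ & $1$\\
$C_n$ & $(2,\ldots,2,1)$ & $n$\\
$D_n$ & $(1,2,\ldots,2,1,1)$ & $1,\ n-1,\ n$\\
$E_6$ & $(1,2,3,2,1,2)$ & $1,\ 5$\\
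$E_7$ & $(2,3,4,3,2,2,1)$ & $7$\\
$E_8$ & $(2,4,6,5,4,3,3,2)$ & none\\
$F_4$ & $(2,3,4,2)$ & none
\end{tabular}
\end{center}

\section{The classification of hereditary right K\"othe rings}

It remains to treat the diagrams with two vertices, and $\mathbb H_3$ and $\mathbb H_4$. The first implication below uses the recurrence of Proposition \ref{two}, as does \cite[Theorem 5.1]{FN2}.

\begin{Pro}\label{ranktwo}
For a species $1\xrightarrow{m}2$ with bimodule $M$, the following are equivalent.
\begin{itemize}
\item[$(i)$] The species is K\"othe.
\item[$(ii)$] $\mathbf d_m(M)=(m-2,1,2,\ldots,2,1)$.
\item[$(iii)$] $\rdim M=m-2$.
\end{itemize}
\end{Pro}

\begin{proof}
$(i)\Rightarrow(ii)$. Write $p_t=(x_t,y_t)$. The only indecomposable that vanishes at the source is $E_2$. So \eqref{source} gives $x_1=\cdots=x_{m-1}=1$, while $x_0=x_m=0$. From $d_tx_t=x_{t-1}+x_{t+1}$ we get $(d_1,\ldots,d_{m-1})=(1,2,\ldots,2,1)$. The recurrence now gives $y_t=d_0-t+1$ for $1\leq t\leq m-1$. Since $y_{m-1}=0$, we have $d_0=m-2$.

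$(ii)\Rightarrow(iii)$ is clear.

$(iii)\Rightarrow(i)$. For each $0\leq r\leq m-2$, choose an $r$-dimensional quotient $V_r$ of the right $F_2$-space $M$. The representation $(F_1,V_r)$ given by the projection $M\to V_r$ has simple top. Together with $E_2$, these are $m$ non-isomorphic indecomposables with simple top, and there are only $m$ indecomposables.
\end{proof}

In the next proof, the vector $(2,3,6)$ and its reflections are taken from \cite[Lemma 5.5]{FN2}.

\begin{Lem}\label{H}
No species with diagram $\mathbb H_3$ or $\mathbb H_4$ is K\"othe.
\end{Lem}

\begin{proof}
Since $\mathbb H_4$ contains $\mathbb H_3$, it suffices to consider $\mathbb H_3$. Suppose that the species is K\"othe. By Proposition \ref{ranktwo}, the bimodule $M$ between $2$ and $3$ has $\mathbf d_5(M)=(3,1,2,2,1)$. By \eqref{small}, $a_{12}=a_{21}=1$ throughout. Reflection at $1$ reverses the edge between $1$ and $2$ and leaves $M$ unchanged. So each of the following two computations covers both orientations of that edge.

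Let $M$ lie on $2\to3$. Start from $1\leftarrow2\to3$ and reflect at the sinks $1,3,2,1,3,2$. The labelled edge contributes the coefficients $d_0,d_1,d_2,d_3=3,1,2,2$ to \eqref{refl}, in this order, and we obtain
\[
(1,3,6)\mapsto(2,3,6)\mapsto(2,3,3)\mapsto(2,2,3)\mapsto(0,2,3)\mapsto(0,2,1)\mapsto(0,0,1).
\]
By (T), the species $1\leftarrow2\to3$ has an indecomposable of dimension $3$ at the source $2$, and $1\to2\to3$ has one of dimension $2$ at the source $1$.

Let $M$ lie on $3\to2$. Start from $1\to2\leftarrow3$ and reflect at the sources $1,3,2,1,3$. The coefficients are now $d_{-1},d_{-2},d_{-3}=1,2,2$, and we obtain
\[
(3,4,2)\mapsto(1,4,2)\mapsto(1,4,2)\mapsto(1,1,2)\mapsto(0,1,2)\mapsto(0,1,0).
\]
By (T), both $1\to2\leftarrow3$ and $1\leftarrow2\leftarrow3$ have an indecomposable of dimension $2$ at the source $3$.

In each case \eqref{source} gives a contradiction.
\end{proof}

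We can now prove the classification.

\begin{The}\label{main}
A basic hereditary ring $\Lambda$ is right K\"othe if and only if it is artinian and each component of its Coxeter valued quiver is one of the following:
\begin{itemize}
\item[$(1)$] $\mathbb A_n$, arbitrarily oriented;
\item[$(2)$] $\mathbb B_n$, oriented as $1\to\cdots\to n-1\xrightarrow{4}n$, with $\mathbf d_4({}_{n-1}M_n)=(2,1,2,1)$;
\item[$(3)$] $\mathbb B_n$, oriented as $n\xrightarrow{4}n-1\to\cdots\to1$, with $\mathbf d_4({}_nM_{n-1})=(2,1,2,1)$;
\item[$(4)$] $\mathbb D_n$, where none of $2,\ldots,n-2$ is a source;
\item[$(5)$] $\mathbb E_6$, where none of $2,3,4,6$ is a source;
\item[$(6)$] $\mathbb E_7$, with all arrows pointing away from the vertex $7$;
\item[$(7)$] $\mathbb G_2$, that is $1\xrightarrow{6}2$, with $\mathbf d_6({}_1M_2)=(4,1,2,2,2,1)$;
\item[$(8)$] $\mathbb I_2(p)$, that is $1\xrightarrow{p}2$, with $p=5$ or $7\leq p<\infty$, and with $\mathbf d_p({}_1M_2)=(p-2,1,2,\ldots,2,1)$.
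\end{itemize}
\end{The}

\begin{proof}
By Lemma \ref{top} and Theorem \ref{drs}, either condition makes $\Lambda$ representation-finite, and then $\Lambda$ is right K\"othe exactly when every component of $\M_\Lambda$ is K\"othe. Lemma \ref{H} excludes $\mathbb H_3$ and $\mathbb H_4$. For $\mathbb G_2$ and $\mathbb I_2(p)$, Proposition \ref{ranktwo} gives (7) and (8).

By Proposition \ref{dynkin}, any other component is K\"othe if and only if all its sources appear in the last column of Table A. This gives (1), (4) and (5). It excludes $\mathbb E_8$ and $\mathbb F_4$, since an oriented tree has a source. Finally, a vertex is the only source of an oriented tree exactly when all arrows point away from it. So the rows $B_n$, $C_n$ and $E_7$ give (2), (3) and (6). Here, by \eqref{small}, the conditions on $\mathbf d_4$ in (2) and (3) say precisely that $a_{n-1,n}=2$ and $a_{n,n-1}=2$, respectively.
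\end{proof}

In \cite[Theorem 5.7]{FN2}, items (4) and (5) are phrased by counting the arrows that start or end at a vertex. Those conditions say exactly that the vertices named above are not sources. The only real difference is in item (3), where \cite{FN2} allows all arrows to point towards any vertex $t\leq n-1$. For $t\geq2$ the vertex $1$ is then a source with $\theta_1=2$. The discrepancy comes from the list of roots of $C_n$ in the proof of \cite[Proposition 5.3]{FN2}, where the long roots $2(e_i+\cdots+e_{n-1})+e_n$ appear without the factor $2$. The smallest case can be checked by hand.

\begin{Examp}\label{ex}
The basic hereditary $\mathbb R$-algebra
\[
\Lambda=\begin{pmatrix}\mathbb R&\mathbb R&0\\0&\mathbb R&0\\0&\mathbb C&\mathbb C\end{pmatrix}
\]
has the quiver $3\xrightarrow{4}2\leftarrow1$, with $\mathbf d_4({}_3M_2)=(2,1,2,1)$. This is the case $n=3$, $t=2$ above. Let $X=\mathbb C^3$ be the module of row vectors. Both structure maps of $X$ are the identity of $\mathbb C$. So the three components of an endomorphism coincide, and the third one is $\mathbb C$-linear. Thus $\operatorname{End}X=\mathbb C$ and $X$ is indecomposable. But $\mu_1(X)=\dim_{\mathbb R}\mathbb C=2$, so $X$ is not cyclic and $\Lambda$ is not right K\"othe.
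\end{Examp}

Our proof does not depend on the existence of the bimodules in (7) and (8). We note that for every $p\geq5$, the preprint \cite{GT} constructs a bimodule with label $p$ that has an iterated dual of right dimension $p-2$. By Proposition \ref{ranktwo}, these duals realize (7) and (8).

\section{Right K\"othe rings whose radical has square zero}

Let $\Lambda$ be a basic artinian ring with $J^2=0$, and put
$R=\left(\begin{smallmatrix}\Lambda/J&J\\0&\Lambda/J\end{smallmatrix}\right)$.
As in \cite[Section 6]{FN2}, we use the following standard reduction \cite{Ga,FGR,DS2}. The ring $R$ is basic, hereditary and artinian. Its quiver is the \emph{separated quiver} of $\Lambda$, which has an arrow $(i,0)\to(j,1)$ with bimodule ${}_iM_j$ whenever ${}_iM_j\neq0$. The functor $X\mapsto(X/XJ,XJ)$ from finitely generated $\Lambda$-modules to $R$-modules preserves and reflects indecomposability. Up to isomorphism, it reaches every finitely generated indecomposable $R$-module other than the simple modules $(0,S)$.

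\begin{The}\label{rsz}
A basic ring $\Lambda$ with $J^2=0$ is right K\"othe if and only if it is artinian and $R$ is right K\"othe. For artinian $\Lambda$, this holds if and only if each component of the Coxeter valued quiver of $R$ is one of the following:
\begin{itemize}
\item[$(1)$] a quiver of type $\mathbb A_n$;
\item[$(2)$] $\mathbb D_4$, with all three arrows ending at the central vertex;
\item[$(3)$] a single arrow with label $4\leq m<\infty$, whose bimodule has right dimension $m-2$.
\end{itemize}
\end{The}

\begin{proof}
The top of $(X/XJ,XJ)$ is $(X/XJ,0)$, so the first assertion follows from Lemma \ref{top}. Every arrow of the separated quiver starts at a source. In Theorem \ref{main}, this rules out $\mathbb B_n$ for $n\geq3$, $\mathbb D_n$ for $n\geq5$, $\mathbb E_6$ and $\mathbb E_7$, since each of these has two adjacent vertices that are not sources. It also forces the central vertex of $\mathbb D_4$ to be a sink. Proposition \ref{ranktwo} puts the remaining labelled components in the form (3).
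\end{proof}

This is \cite[Theorem 6.2]{FN2}, with the quivers that cannot occur in a separated quiver removed, and with the same correction as before. The correction is needed here too, because the ring of Example \ref{ex} has $J^2=0$.

\end{document}
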